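# A sharp form of Morris's conjecture on Frankl-complete families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $FC(k,n)$ be the least $m$ such that any $m$ distinct $k$-subsets of $[n]$ force one of their elements to lie in at least half the members of every union-closed family containing them. Morris conjectured that $FC(k,n)=\Theta(n^{k-2})$. We prove this and determine the leading constant:
$$FC(k,n)=\tfrac12\binom n{k-2}+O_k(n^{k-3}).$$
We also describe the structure of uniform families that are not Frankl-complete, and decide exactly which regular linear hypergraphs and which complete hypergraphs are Frankl-complete. No computer calculation is used.

## 1. Introduction

Frankl's conjecture states that every finite union-closed family with a nonempty member has an element lying in at least half of its members. It remains open, and we do not prove it here. Gilmer's entropy method [5] currently gives a proportion of about $0.3829$ [3, 6].

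A main route to the exact proportion $1/2$ is through local configurations [2, §5]. A family $\mathcal B$ is *Frankl-complete* (FC) if, for every finite union-closed $\mathcal F\supseteq\mathcal B$, some element of $\bigcup\mathcal B$ lies in at least half the members of $\mathcal F$. A *$k$-graph* is a family of $k$-sets, called edges. Morris [8] defined $FC(k,n)$ as the least $m$ such that every $k$-graph on $[n]$ with $m$ edges is FC.

### Previous results

Morris conjectured that $FC(3,n)=\lfloor n/2\rfloor+1$ for $n\ge 4$, and that $FC(k,n)=\Theta(n^{k-2})$ for every $k$. Building on work of Poonen [9] and Vaughan [12], Pulaj [10] proved the first conjecture using exact integer programming.

For $k\ge4$, Morris sketched a lower bound of order $n^{k-2}$ and gave
$$(6/25+o(1))n^2\le FC(4,n)\le 7n^4/360.$$
Pulaj and Wood [11] improved the upper bound to $(11/1680+o(1))n^4$ and obtained bounds of order $n^k$ for $k=5,6$. I know of no earlier upper bound $o(n^k)$ for any $k\ge4$.

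### New results

**Theorem 1.** For every fixed $k\ge4$,
$$FC(k,n)=\frac12\binom n{k-2}+O_k(n^{k-3}).$$

For example, $FC(4,n)=n^2/4+O(n)$. Theorem 1 also bounds the number of $k$-sets in any counterexample to Frankl's conjecture on $n$ points. Its upper bound comes from the following structure theorem.

**Theorem 2.** There is an absolute constant $t$ with the following property. Let $k\ge4$, and let $H$ be a non-FC $k$-graph on $[n]$. Then $\bigcup H$ has an ordered partition $C_1,\dots,C_p$ into sets of size at most $t$, with a family $\mathcal T_i$ of at most $|C_i|/2$ triples in each $C_i$, such that all but $O_k(n^{k-3})$ edges $e$ contain a triple of $\mathcal T_i$, where $C_i$ is the first part that $e$ meets.

We also obtain two exact criteria. A hypergraph is *linear* if any two edges share at most one vertex.

**Theorem 3.** Let $k\ge2$.

(a) A $d$-regular linear $k$-graph is FC if and only if $d(k-1)\ge2^{k-1}-1$. In particular, a Steiner system $S(2,k,n)$ is FC if and only if $n\ge2^{k-1}$.

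(b) For $n\ge k$, the complete $k$-graph on $[n]$ is FC if and only if
$$\sum_{j=0}^{k-2}\binom{n-1}j\le(n-1)\binom{n-2}{k-2}.$$

Necessity in (b) was observed by Morris. Sufficiency was known for $n\ge2k-2$ [8, §6] and in small cases [11].

Along the way we give a computer-free proof of Pulaj's upper bound and disprove a conjecture of Pulaj and Wood.

### Method

The main new tool is Lemma 4. It shows that a slight strengthening of the FC property survives when a set is replaced by a large sunflower whose petals have size at most two. This reduces the problem for $k$-sets to a problem about triples.

Passing to kernels of sunflowers is the delta-system method [4]. Our use of roots and of edges of the cube follows ideas of Balla, Bollobás and Eccles [1] and Karpas [7]. The lower bound uses Morris's test families and a block version of his construction. The only external result needed is Poonen's theorem, stated below.

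## 2. Notation

All sets and families are finite. A union-closed family may be empty and need not contain $\emptyset$. We write $X+v=X\cup\{v\}$ and $X-v=X\setminus\{v\}$. A *weight* on $W$ is a nonzero function $c:W\to[0,\infty)$. Put
$$\Delta_v(\mathcal A)=|\{A\in\mathcal A:v\in A\}|-|\{A\in\mathcal A:v\notin A\}|,\qquad \Delta_c=\sum_vc_v\Delta_v.$$
A *witness* for $H$ is a union-closed $\mathcal F\supseteq H$ with $\Delta_v(\mathcal F)<0$ for all $v\in\bigcup H$. Thus $H$ is non-FC exactly when it has a witness.

A family $\mathcal A$ is *$\mathcal B$-closed* if it is union-closed and $A\cup B\in\mathcal A$ for all $A\in\mathcal A$ and $B\in\mathcal B$.

**Poonen's theorem** [9]. Let $W=\bigcup\mathcal B$. Then $\mathcal B$ is FC if and only if some weight $c$ on $W$ satisfies $\Delta_c(\mathcal A)\ge0$ for every $\mathcal B$-closed $\mathcal A\subseteq2^W$.

For a nonempty set $P$, define
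$$s_P(\mathcal A)=|\{Y:Y\cap P=\emptyset,\ Y\notin\mathcal A,\ Y\cup P\in\mathcal A\}|,$$
$$d_P(\mathcal A)=|\{Y:Y\cap P=\emptyset,\ Y\in\mathcal A,\ Y\cup P\notin\mathcal A\}|.$$
We write $s_v,d_v$ when $P=\{v\}$. The difference $s_P-d_P$ is the number of members containing $P$ minus the number disjoint from $P$. Hence
$$s_P-d_P=\frac1{|P|}\sum_{v\in P}\Delta_v\qquad\text{if }|P|\in\{1,2\}.\tag{1}$$

The *$W$-fibres* of $\mathcal A$ are the families $\{A\subseteq W:A\cup Z\in\mathcal A\}$, indexed by the sets $Z$ disjoint from $W$. If $\mathcal B\subseteq2^W$ and $\mathcal A$ is $\mathcal B$-closed, then so are its $W$-fibres. Call a family *raised* if it is nonempty and does not contain $\emptyset$. Let $g_W(\mathcal A)$ be the number of raised $W$-fibres of $\mathcal A$.

A *statistic on $W$* is a real function on the subfamilies of $2^W$ that vanishes on the empty family. We extend it to arbitrary families by summing over their $W$-fibres. Examples are $\Delta_v$, $s_P$, $d_P$ and $g_W$, for $v\in W$ and $P\subseteq W$. A statistic on $W$ is also a statistic on any larger set, with the same extension.

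**Definition.** Let $W=\bigcup\mathcal B\neq\emptyset$. A statistic $\Phi$ on $W$ is *$\mathcal B$-positive* if $\Phi(\mathcal A)\ge0$ for every $\mathcal B$-closed $\mathcal A\subseteq2^W$, with strict inequality when $\mathcal A$ is raised. The family $\mathcal B$ is *strong* if $\Delta_c$ is $\mathcal B$-positive for some weight $c$ on $W$.

Strong families are FC. If $|P|\in\{1,2\}$, then $\{P\}$ is strong by (1), since every nonempty $\{P\}$-closed subfamily of $2^P$ contains $P$.

## 3. Lifting through sunflowers

**Lemma 4.** Let $\Phi$ be $\mathcal B$-positive and let $W=\bigcup\mathcal B$. Call a set a *petal* if it has size one or two and is disjoint from $W$. There exist $\varepsilon>0$ and a positive integer $q$ such that the following hold.

(a) If $B\subseteq W$ and $P_1$ is a petal, then $\Phi'=\Phi+\varepsilon(s_{P_1}-d_{P_1})$ is $\mathcal B'$-positive for $\mathcal B'=\mathcal B\cup\{B\cup P_1\}$.

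(b) If $B\in\mathcal B$ and $P_1,\dots,P_q$ are disjoint petals, then $\Phi'=\Phi+\varepsilon\sum_i(s_{P_i}-d_{P_i})$ is $\mathcal B'$-positive for
$$\mathcal B'=(\mathcal B\setminus\{B\})\cup\{B\cup P_1,\dots,B\cup P_q\}.$$

*Proof.* Choose $\eta,\Lambda>0$ such that $\Phi\ge\eta$ on raised $\mathcal B$-closed subfamilies of $2^W$, and $|\Phi|\le\Lambda$ on all subfamilies of $2^W$. Take
$$\varepsilon=\eta\,2^{-|W|-1},\qquad q\ge8(\Lambda+\eta)/\varepsilon.$$
We treat both parts together. Let $W'=\bigcup\mathcal B'$, and let $\mathcal A\subseteq2^{W'}$ be $\mathcal B'$-closed. Put $g=g_W(\mathcal A)$, and let $\beta$ be the number of $W$-fibres that are not $\mathcal B$-closed. Then
$$\Phi(\mathcal A)\ge\eta g-(\Lambda+\eta)\beta.$$

*First, $\sum_i d_{P_i}\le2^{|W|}g$.* Suppose $Y$ is counted by $d_{P_i}$, and put $T=Y\cup P_i\notin\mathcal A$. The fibre indexed by $T\setminus W$ is nonempty, because $Y\cup B\cup P_i\in\mathcal A$. It does not contain $\emptyset$, since otherwise $T=Y\cup(T\setminus W)\in\mathcal A$. So this fibre is raised. Moreover, $T$ determines $(Y,i)$: if $T\setminus P_i$ and $T\setminus P_j$ were both members with $i\ne j$, their union $T$ would be a member. Each fibre accounts for at most $2^{|W|}$ sets $T$, which proves the inequality.

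*Second, $\beta=0$ in (a), and $\beta\le4s_{P_i}$ for every $i$ in (b).* The first assertion is clear. In (b), each fibre that is not $\mathcal B$-closed supplies some $X\in\mathcal A$ with $X\cup B\notin\mathcal A$. Put $Y=(X\cup B)\setminus P_i$. Then $Y\cup P_i\in\mathcal A$. Also $Y\notin\mathcal A$, because $Y\cup X=X\cup B$. Thus $Y$ is counted by $s_{P_i}$, and it determines the index $X\setminus W$ up to four choices.

These estimates give, in both cases,
$$\Phi'(\mathcal A)\ge\frac\eta2\,g+\frac\varepsilon2\sum_is_{P_i}\ge0.$$
Suppose that $\mathcal A$ is nonempty and $\Phi'(\mathcal A)=0$. Then $W'\in\mathcal A$. Since every $s_{P_i}$ is zero, we can delete the petals one at a time and obtain $W\in\mathcal A$. So the fibre indexed by $\emptyset$ is nonempty. Since $g=0$, it contains $\emptyset$. Hence $\mathcal A$ is not raised. ∎

Fix a $k$-graph $H$ and a positive integer $m$. Define *good* sets by downward recursion on size.

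- A $k$-set is good if it belongs to $H$.
- A set $S$ with $1\le|S|<k$ is good if there are $m$ pairwise disjoint sets $P$, each of size one or two and disjoint from $S$, such that $S\cup P$ is good.

No other set is good. Every good set is contained in an edge.

**Lemma 5.** Let $\mathcal B$ consist of nonempty sets of size at most $k$, and let $\Phi$ be $\mathcal B$-positive. There is an $m_0$, depending only on $k$ and the isomorphism type of $(\mathcal B,\Phi)$, with the following property. If $m\ge m_0$ and all members of $\mathcal B$ are good, then $\Phi(\mathcal F)\ge0$ for every witness $\mathcal F$ for $H$.

*Proof.* Let $b_j$ be the number of $j$-sets in $\mathcal B$. We induct on $(b_1,\dots,b_{k-1})$ in lexicographic order, which is a well-ordering. If this vector is zero, then $\mathcal B\subseteq H\subseteq\mathcal F$. All fibres are then $\mathcal B$-closed, so $\Phi(\mathcal F)\ge0$.

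Otherwise fix $B\in\mathcal B$ with $|B|<k$, and take $\varepsilon,q$ from Lemma 4. If $m\ge q+|\bigcup\mathcal B|$, there are $q$ disjoint petals $P_i$ avoiding $\bigcup\mathcal B$ such that each $B\cup P_i$ is good. Lemma 4(b) gives a pair $(\mathcal B',\Phi')$ with a smaller vector. There are at most $q+1$ possible isomorphism types for this pair, so one choice of $m_0$ lets us apply induction to all of them. Thus $\Phi'(\mathcal F)\ge0$. Finally, $\Phi(\mathcal F)\ge\Phi'(\mathcal F)$ by (1), because $\mathcal F$ is a witness. ∎

Taking $\Phi=\Delta_c$ gives the following consequence.

**Corollary 6.** Fix a strong family $\mathcal B$ of nonempty sets, and let $m$ be sufficiently large in terms of $\mathcal B$ and $k$. If some copy of $\mathcal B$ consists of good sets, then $H$ is FC.

We also need a counting observation. If $R$ is not good and $1\le|R|<k$, take a maximal disjoint collection of sets $P$ as in the definition of goodness, and let $Q(R)$ be its union. Then $|Q(R)|\le2m$, and $Q(R)$ meets every such $P$.

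Suppose that $S$ is good, $|S|\ge 3$, and $x,y\in S$ are distinct elements for which none of $S-x$, $S-y$, $S-x-y$ is good. After possibly exchanging $x$ and $y$, we have
$$x\in Q(S-x-y),\qquad y\in Q(S-y).\tag{2}$$
So $S-x-y$ determines $S$ up to $4m^2$ choices.

This already gives the upper bound conjectured by Morris. If $H$ is not FC and $m=m(k)$ is large, no singleton or pair is good. Every edge contains a minimal good set, of some size $j\ge3$. By (2) there are $O_k(n^{j-2})$ minimal good $j$-sets, and each lies in at most $n^{k-j}$ edges. Hence $|H|=O_k(n^{k-2})$. To find the constant, we must understand the good triples.

## 4. Strong families of triples

### A payment rule

Let $\mathcal A\subseteq 2^W$ be union-closed, and let $c$ be a strictly positive weight on $W$. If a set $Y$ contains a member of $\mathcal A$, it contains a largest one. Let $R(Y)$ be the set of elements of $Y$ outside that largest member. These are the *roots* of $Y$.

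Consider each pair $(Y,j)$ such that $j\notin Y$, $Y\notin\mathcal A$, $Y+j\in\mathcal A$, and $Y$ contains a member of $\mathcal A$. Let this pair *pay* $c_j/|R(Y)|$ to each root of $Y$.

The total paid is at most $\sum_jc_js_j$. If $\mathcal A$ is raised, the total is strictly smaller: for a minimal member $A$ and $j\in A$, the pair $(A-j,j)$ pays nothing. Since $\Delta_j=s_j-d_j$, we obtain the following criterion.

> **Payment criterion.** Let $W=\bigcup\mathcal B$. If, for every $\mathcal B$-closed $\mathcal A\subseteq2^W$, each vertex $i$ receives at least $c_id_i$, then $\mathcal B$ is strong.

Call $Y$ *$i$-deficient* if $i\in Y$, $Y\notin\mathcal A$ and $Y-i\in\mathcal A$. There are $d_i$ such sets, and each has $R(Y)=\{i\}$.

For a family $\mathcal B$ of triples, the *link* of $i$ is the graph of pairs $xy$ with $ixy\in\mathcal B$. Consider a star with centre $j$ and $r\ge1$ leaves, and let $\ell$ be the total weight of its leaves. Call the star *admissible* if $\ell\le2c_j$ and each leaf has weight at least $c_j/2$. Its *value* is
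$$\sigma=\frac{rc_j+\ell}{r+2}.$$
In particular, a single edge is admissible if its two weights differ by a factor of at most two, and its value is one third of their sum.

**Lemma 7.** A family of triples is strong if, for some strictly positive weight $c$, the link of every vertex $i$ contains vertex-disjoint admissible stars of total value at least $c_i$.

*Proof.* Let $\mathcal A$ be $\mathcal B$-closed, where $\mathcal B$ is the given family. Fix $i$ and one of its stars, with vertex set $S$. It suffices to show that the pairs $(Y,x)$ with $x\in S$ pay at least $\sigma d_i$ to $i$. Admissibility gives, for every leaf $u$,
$$0\le c_j-\sigma\le c_j/2\le c_u,\qquad 0\le\ell-\sigma\le\ell/2.\tag{3}$$
Let $\pi(Y)$ be the amount paid to $i$ by the pairs $(Y,x)$ with $x\in S$. We allocate at least $\sigma$ to each $i$-deficient set $Y$. Such a set contains no triple of $\mathcal B$ through $i$, so there are three cases.

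If $Y\cap S=\{j\}$, adding any leaf gives a member of $\mathcal A$, so $\pi(Y)\ge\ell$. If $Y\cap S$ is a nonempty set of leaves, adding $j$ gives a member, so $\pi(Y)\ge c_j$. In these two cases $Y$ keeps exactly $\sigma$ out of $\pi(Y)$.

Now suppose $Y\cap S=\emptyset$. Allocate to $Y$ all of $\pi(Y)$, together with whatever remains of $\pi(Y+x)$ for each $x\in S$. No amount is allocated twice, since $Y=(Y+x)\setminus S$. For each $x\in S$, either $Y+x\in\mathcal A$, or $Y+x$ is $i$-deficient, or $R(Y+x)=\{i,x\}$. In these three situations the amount obtained through $x$ is at least, respectively,
$$c_j,\quad \ell-\sigma,\quad \ell/2\qquad\text{if }x=j,$$
$$c_x,\quad c_j-\sigma,\quad c_j/2\qquad\text{if }x\text{ is a leaf}.$$
By (3), $Y$ receives either at least $c_j\ge\sigma$, or at least $(\ell-\sigma)+r(c_j-\sigma)=\sigma$. ∎

### Three kinds of strong family

A *digon* is a pair of triples $\{abu,abv\}$. Its *shared pair* is $ab$, and its *tips* are $u,v$. In a *loose path*, consecutive triples share exactly one vertex and other pairs of triples are disjoint.

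**Lemma 8.** The following families of triples are strong.

(a) Three triples with a common vertex.

(b) A connected family of at least three triples, of maximum degree two, in which every triple has at least two vertices of degree two.

(c) A loose path of five triples.

Vaughan [12] proved that the families in (a) are FC. We need the stronger property.

*Proof.* We apply Lemma 7.

(a) The link of the common vertex $a$ is one of five graphs. The table gives the weights and, in the same order, the total values of admissible stars.

| Link of $a$ | Weights | Values |
|---|---|---|
| three disjoint edges | $a$: 2; others: 1 | $3\cdot\frac23;\ \frac33$ |
| three-edge star | $a$ and centre: 3; leaves: 2 | $\frac{15}5;\ \frac63$ |
| triangle | all: 1 | $\frac44$ |
| path $ubb'u'$ | $a$: 8; $b,b'$: 7; $u,u'$: 5 | $\frac{12}3+\frac{12}3;\ \frac{28}4;\ \frac{15}3$ |
| path $ubv$ and disjoint edge $xy$ | $a$: 10; $b$: 8; $u,v$: 6; $x,y$: 5 | $\frac{28}4+\frac{10}3;\ \frac{32}4;\ \frac{18}3;\ \frac{15}3$ |

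A denominator $r+2$ indicates a star with $r$ leaves.

(b) Give each vertex outside the shared pairs a weight equal to its degree. This includes all tips, because the maximum degree is two. For a digon $\{abu,abv\}$, put $c_a=c_b=(c_u+c_v)/2$. By connectivity some tip has degree two, so this weight is $3/2$ or $2$. The links of $a$ and $b$ are admissible stars of value $c_a$.

The link of any other vertex $i$ consists of $c_i$ disjoint edges. Each is a shared pair, or has weights $(1,2)$ or $(2,2)$. Each is therefore admissible and has value at least one.

(c) Give the successive triples the weights
$$(4,4,8),\quad(8,6,10),\quad(10,6,10),\quad(10,6,8),\quad(8,4,4),$$
where the last vertex of each triple is the first of the next. Every link is a matching of admissible edges with the required total value. ∎

**Proposition 9.** There is an absolute constant $t$ such that, if a family of triples has no strong subfamily on at most $t+2$ vertices, then each of its components $C$ has at most $t$ vertices and at most $|C|/2$ triples.

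*Proof.* First let $\mathcal T$ be connected and have no strong subfamily at all. By Lemma 8(a), its maximum degree is at most two.

Suppose some subfamily has more than half as many triples as vertices, and take a minimal one. It is connected and has at least three triples. None of its triples has two vertices of degree one, since such a triple could be deleted. This contradicts Lemma 8(b).

Next suppose that $T_1,\dots,T_9$ is a shortest path between its ends in the intersection graph of $\mathcal T$. If two of its consecutive pairs are digons, the segment starting with one digon and ending with the other satisfies Lemma 8(b). Otherwise five consecutive triples form a loose path. Both are impossible. So the intersection graph has diameter at most seven and maximum degree at most three. Hence $\mathcal T$ has at most $t$ vertices, for an absolute constant $t$.

Finally, a component with more than $t$ vertices contains a connected subfamily on $t+1$ or $t+2$ vertices, obtained by adding triples one at a time. The proposition follows. ∎

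In particular, $FC(3,n)\le\lfloor n/2\rfloor+1$, which is Pulaj's upper bound.

## 5. Proof of Theorem 2 and the upper bound

Let $H$ be a $k$-graph with a witness $\mathcal F$. We will apply Lemma 5 only to a fixed finite list of pairs $(\mathcal B,\Phi)$ on at most $t+2$ vertices. Choose $m=m(k)$ large enough for all of them.

By Corollary 6, no singleton or pair is good. Partition $\bigcup H$ into the components of the family of good triples, counting isolated vertices as components. By Corollary 6 and Proposition 9, each component $C$ has $|C|\le t$, and its family $\mathcal T_C$ of good triples has size at most $|C|/2$. It remains to order the components.

**Claim 1.** There is an absolute integer $K\ge1$ such that $g_C(\mathcal F)<Kd_a(\mathcal F)$ for every component $C$ and every $a\in C$.

*Proof.* If $C=\{a\}$, then $g_C(\mathcal F)=s_a(\mathcal F)<d_a(\mathcal F)$.

Otherwise, start with the strong family $\{\{a\}\}$ and add the triples of $\mathcal T_C$ in an order in which each has at most two new vertices. Lemma 4(a) and (1) show that the family remains strong; this is immediate when there is no new vertex. Take a corresponding weight $c$, scaled so that $\Delta_c\ge2$ on all raised $(\mathcal T_C\cup\{\{a\}\})$-closed subfamilies of $2^C$. Put
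$$\Phi=\Delta_c-g_C+Kd_a.$$
For large $K$, this statistic is $\mathcal T_C$-positive. Indeed, a $\mathcal T_C$-closed family with $d_a=0$ is also closed under adding $a$. On the finitely many subfamilies of $2^C$ with $d_a\ge1$, a large $K$ makes $\Phi$ positive.

There are finitely many isomorphism types of $(\mathcal T_C,a)$, so we can fix one $c$ for each type and one $K$ for all of them. Lemma 5 gives $\Phi(\mathcal F)\ge0$, while $\Delta_c(\mathcal F)<0$. ∎

Put $D=t\,2^t\,k\,2^k$ and $M=KD+t$.

**Claim 2.** Every nonempty union $U$ of components contains a component $C$ such that no $a\in C$ lies in $M$ edges inside $U$ that pairwise meet only in $a$.

*Proof.* Suppose not. Then each component $C\subseteq U$ has a vertex $a_C$ with $M$ such edges. Fix $KD$ of them that meet $C$ only in $a_C$.

Consider all triples $(C,e,X)$ in which $e$ is one of the edges fixed for $C$, $X\in\mathcal F$, and $X+a_C\notin\mathcal F$. There are $KD\sum_{C\subseteq U}d_{a_C}(\mathcal F)$ of them. We map each to a raised fibre.

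Write $a=a_C$. Since $X\cup e\in\mathcal F$, we can choose a minimal $Z\in\mathcal F$ with $X+a\subseteq Z\subseteq X\cup e$. Choose $u\in Z\setminus(X+a)$, and let $C'$ be its component. Then $C'\subseteq U$ and $C'\ne C$.

The $C'$-fibre indexed by $Z\setminus C'$ is nonempty. If $Z\setminus C'$ were in $\mathcal F$, then $X\cup(Z\setminus C')$ would be a member containing $X+a$ and contained in $Z-u$. This contradicts minimality, so the fibre is raised.

We bound the number of preimages of a given fibre.

- There are at most $2^t$ choices for $Z$ and at most $t$ choices for $u$.
- The largest member of $\mathcal F$ inside $Z-u$ contains $X$. By minimality it omits $a$. Hence $a\in R(Z-u)\subseteq e$, which leaves at most $k$ choices for $a$.
- The pair $(a,u)$ determines $C$ and $e$.
- Since $Z\setminus e\subseteq X\subseteq Z$, there are at most $2^k$ choices for $X$.

So each fibre has at most $D$ preimages, and
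$$K\sum_{C\subseteq U}d_{a_C}(\mathcal F)\le\sum_{C\subseteq U}g_C(\mathcal F).$$
This contradicts Claim 1. ∎

Apply Claim 2 repeatedly to order the components as $C_1,\dots,C_p$, so that $C_i$ has the stated property inside $U_i=\bigcup_{j\ge i}C_j$. For $a\in C_i$, take a maximal collection of edges inside $U_i$ that contain $a$ and pairwise meet only in $a$. Let $N(a)$ be their union with $a$ removed. Then $|N(a)|\le kM$, and $N(a)$ meets every edge through $a$ inside $U_i$.

Let $e\in H$, and let $C_i$ be the first component it meets. Choose $a\in e\cap C_i$ and $b\in e\cap N(a)$. Let $S$ be minimal among the good sets with $\{a,b\}\subseteq S\subseteq e$. Then $|S|\ge3$. If $|S|=3$, then $S\in\mathcal T_{C_i}$, as required.

If $|S|=j\ge4$, then (2) applies to any two elements $x,y\in S\setminus\{a,b\}$. Choose in turn $a$, then $b$, then the rest of $S-x-y$, then $x$ and $y$, and finally $e\setminus S$. The number of such edges is at most
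$$n\cdot kM\cdot n^{j-4}\cdot4m^2\cdot n^{k-j}=O_k(n^{k-3}).$$
Summing over $j$ proves Theorem 2. ∎

To count the remaining edges, number the vertices so that each $U_i$ is an initial segment. Every $j\in C_i$ then satisfies $|U_i|\le j+t$. So the number of remaining edges is at most
$$\sum_i\frac{|C_i|}2\binom{|U_i|}{k-3}\le\frac12\sum_{j=1}^n\binom{j+t}{k-3}=\frac12\binom n{k-2}+O_k(n^{k-3}).$$
This proves the upper bound in Theorem 1.

## 6. The lower bound

Suppose that $H$ is FC, and let $c$ be a weight on $W=\bigcup H$ given by Poonen's theorem, normalised to have sum one. Fix $i\in W$. Let $\mathcal D\subseteq2^{W-i}$ be a nonempty down-set such that, for $I\in\mathcal D$, the set $I+i$ contains no edge through $i$.

The family $2^W\setminus\{I+i:I\in\mathcal D\}$ is union-closed and contains $H$, so it is $H$-closed. Since $\Delta_c(2^W)=0$, Poonen's inequality for this family reads
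$$c_i\le\sum_{j\ne i}c_j\bigl(1-2\Pr(j\in I)\bigr),\qquad I\text{ uniform in }\mathcal D.\tag{4}$$
Call $1-2\Pr(j\in I)$ the *bias* of $j$.

**Construction.** Let $h=h(k)$ be a large multiple of four. For $n\ge2h$, partition $[n]$ into blocks $V_0,\dots,V_L$ with $h\le|V_0|<2h$ and $|V_\ell|=h$ for $\ell\ge1$. In each $V_\ell$ with $\ell\ge1$, place $h/4$ disjoint digons.

Let $H$ consist of all sets $T\cup A$, where $T$ is a triple of a digon in some $V_\ell$, and $A$ is a $(k-3)$-subset of $V_{<\ell}=V_0\cup\dots\cup V_{\ell-1}$. Then $\bigcup H=[n]$, and
$$|H|=\frac h2\sum_{\ell=1}^L\binom{|V_{<\ell}|}{k-3}=\frac12\binom n{k-2}+O_k(n^{k-3}).$$

**The $k$-graph $H$ is not FC.** Suppose it is, and take $c$ as above. Let $\tau_\ell$ be the total weight of $V_\ell\cup\dots\cup V_L$, so that $\tau_0=1$ and $\tau_{L+1}=0$. For $\ell\ge1$, let $\eta_\ell$ be the proportion of subsets of $V_{<\ell}$ with fewer than $k-3$ elements. Since $|V_{<\ell}|\ge\ell h$, we have $\eta_\ell\le2^{-\ell h/2}$ when $h$ is large.

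For $i\in V_\ell$, apply (4) with $\mathcal D$ consisting of all $I\subseteq V_{\le\ell}-i$ such that $I+i$ contains no edge through $i$. Vertices of later blocks have bias one. For $\ell=0$, all other biases vanish, so $c_i\le\tau_1$. Hence $\tau_0\le11h\tau_1$.

Now let $\ell\ge1$, and let $i$ lie in the digon $\{abu,abv\}$. Let $\mathcal D'\subseteq\mathcal D$ consist of those $I$ for which $I+i$ contains no triple of this digon through $i$. Among all subsets of $V_{\le\ell}-i$, the family $\mathcal D'$ has proportion at least $5/8$, while $\mathcal D\setminus\mathcal D'$ has proportion at most $3\eta_\ell/8$. Thus $\Pr(I\notin\mathcal D')\le\eta_\ell$.

Under the uniform distribution on $\mathcal D'$, the nonzero biases within $V_{\le\ell}$ are as follows.

- If $i=a$, the vertices $b,u,v$ have biases $3/5,1/5,1/5$.
- If $i=u$, the vertices $a,b$ have biases $1/3,1/3$.

With $E=\tau_{\ell+1}+\eta_\ell$, inequality (4) therefore gives
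$$c_a\le\frac{3c_b+c_u+c_v}5+E,\qquad c_u\le\frac{c_a+c_b}3+E,$$
and the symmetric inequalities for $b$ and $v$.

Put $x=c_a+c_b$ and $y=c_u+c_v$. Then $x\le y+5E$ and $y\le2x/3+2E$, so $y\le16E$ and $x\le21E$. Summing over the $h/4$ digons in $V_\ell$ gives
$$\tau_\ell\le11h(\tau_{\ell+1}+\eta_\ell).$$
Iterating, we obtain
$$1=\tau_0\le\sum_{\ell\ge1}(11h)^{\ell+1}2^{-\ell h/2}.$$
This is false for large $h$. So $H$ is not FC, and Theorem 1 is proved. ∎

**Remark.** Pulaj and Wood [11, Conjecture 1] conjectured that if the first $m$ $k$-subsets of $[n]$ in lexicographic order cover $[n]$ and form an FC family, then $FC(k,n)\le m$. This is false for every $k\ge4$ and all large $n$. The $k$-sets containing $123$, $124$ or $125$ form such an initial segment, of size $O_k(n^{k-3})$. Indeed, these three triples are good for large $n$, so the segment is FC by Lemma 8(a) and Corollary 6.

## 7. Proof of Theorem 3

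**(a)** Put $r=k-1$. For necessity, apply (4) with $\mathcal D$ consisting of all $I$ such that $I+i$ contains no edge through $i$. By linearity, the $dr$ neighbours of $i$ have bias $1/(2^r-1)$, and all other vertices have bias zero. Summing over $i$ gives $dr\ge2^r-1$.

For sufficiency, use the payment criterion with all weights equal to one. Fix a vertex $i$ and an edge $e\ni i$. By linearity, it is enough to show that the pairs $(Y,j)$ with $j\in e-i$ pay at least $rd_i/(2^r-1)$ to $i$.

For each $i$-deficient $Y$ we have $Y\cup e\in\mathcal A$. Assign to $Y$ a minimal member $Z$ with $Y\subseteq Z\subseteq Y\cup e$. Fix one such $Z$, and let $\mathcal S$ be the family of sets $Z\setminus Y$, over all $Y$ assigned to it. These are distinct nonempty subsets of $e-i$.

For $j\in\bigcup\mathcal S$, let $N_j$ be the intersection of the members of $\mathcal S$ containing $j$, and put $n_j=|N_j|$. By minimality, $i$ is a root of $Z-j$. All other roots lie in $N_j-j$. So the pair $(Z-j,j)$ pays at least $1/n_j$ to $i$.

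Label $\bigcup\mathcal S$ as $1,\dots,p$, where $p\le r$, so that $n_1\le\dots\le n_p$. At most $2^{j-n_j}\le2^{j-1}/n_j$ members of $\mathcal S$ have largest element $j$. Chebyshev's sum inequality gives
$$|\mathcal S|\le\sum_{j=1}^p\frac{2^{j-1}}{n_j}\le\frac{2^p-1}p\sum_{j=1}^p\frac1{n_j}\le\frac{2^r-1}r\sum_{j=1}^p\frac1{n_j}.$$
Different sets $Z$ use different pairs, so summing over $Z$ proves (a).

**(b)** For necessity, apply (4) with $\mathcal D=\{I\subseteq[n]-i:|I|\le k-2\}$. Every bias equals $\binom{n-2}{k-2}/|\mathcal D|$, and summing over $i$ gives the stated inequality. Summing these biases also shows that the stated inequality is equivalent to $\sum_{I\in\mathcal D}(n-2-2|I|)\ge0$. After multiplication by $n$, this becomes
$$\sum_{j=1}^{k-1}(n-2j)\,j\binom nj\ge0.\tag{5}$$

For sufficiency we may assume $k>n/2$. Otherwise the $k$-sets generate all sets of size $\lfloor n/2\rfloor+1$, and (5) holds for that size.

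Let $\mathcal A\subseteq2^{[n]}$ be union-closed and closed under union with every $k$-set. Let $\rho_j$ be the proportion of $j$-sets outside $\mathcal A$, and let $\nu_j$ be the proportion containing no member of $\mathcal A$. Then $\nu_j$ is nonincreasing, and $\rho_j\ge\nu_j$ with equality for $j\ge k$.

A $j$-set outside $\mathcal A$ has at most one $(j-1)$-subset in $\mathcal A$, and it has none if it is counted by $\nu_j$. Hence
$$\rho_{j-1}\ge\rho_j-(\rho_j-\nu_j)/j.$$
Put $x_j=\rho_j-\nu_k$. Then $x_j\ge0$ for $j<k$, and $x_j\le0$ for $j\ge k$. The last display shows that $x_j/j$ is nonincreasing for $1\le j<k$.

Let $\lambda\ge0$ be the value of $x_j/j$ at $j=\min(k-1,\lfloor n/2\rfloor)$. Since $\sum_j(n-2j)\binom nj=0$, we obtain
$$\sum_v\Delta_v(\mathcal A)=\sum_{j=0}^n(n-2j)\binom njx_j\ge\lambda\sum_{j=1}^{k-1}(n-2j)\,j\binom nj\ge0.$$
Poonen's theorem completes the proof. ∎
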